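\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\sfC}{\mathsf{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A Short Proof of the Best Relay Guarantee in Gaussian Half-Duplex Diamond Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a theorem of Jain, Mohajer and Cardone on Gaussian half-duplex diamond networks with $n$ relays. The theorem says that the best relay alone retains at least a fraction $f=1/(2+2\cos(2\pi/(n+2)))$ of the approximate capacity, and that $f$ cannot be improved. A short, self-contained proof is given. It adds up $n+1$ cut constraints, with explicit weights for which the resulting bound is the same whether a relay listens or transmits. What remains is a ratio of two circulant quadratic forms, and Parseval's identity bounds this ratio by $1/f$. It is also shown that, for odd $n\geq 3$, the infinite link in the known worst networks cannot be avoided.
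\end{abstract}

\section{Introduction}
Every active relay in a wireless network consumes power and has to be coordinated with the others. Coordination is especially demanding in half-duplex, where a relay cannot listen while it transmits, so that $n$ relays have $2^n$ joint states to be scheduled. The \emph{network simplification} problem~\cite{NOF} asks how much rate is lost if most of the relays are switched off.

For Gaussian half-duplex diamond networks in which one relay is kept, the answer was given by Jain, Mohajer and Cardone~\cite{JMC,JMCj}: in the worst case, the best relay retains a fraction
\begin{equation*}
f=\frac{1}{2+2\cos\left(\frac{2\pi}{n+2}\right)}
\end{equation*}
of the approximate capacity. In this paper, we derive this guarantee from one weighted sum of cut constraints. The weights are written down directly from the link capacities, and no optimization problem has to be solved. The proof also accounts for the cosine: $1/f$ is the second largest eigenvalue of $2I$ plus the adjacency matrix of a cycle on $n+2$ vertices.

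\subsection{Related Work}
The approximate capacity used here comes from the constant gap results in~\cite{ADT,OD,CTKS}. Network simplification was introduced in~\cite{NOF}, where the best $k$ relays of a full-duplex diamond network were shown to retain a fraction $k/(k+1)$. For one half-duplex relay, the fractions $1/2$ for $n=2$ and $1/4$ for $n\to\infty$ were obtained in~\cite{CFT,CEFT}.

The closest work is~\cite{JMC}, whose argument is the only one we know for general $n$. (Our comparisons refer to this arXiv version; we have not examined the full text of the journal version~\cite{JMCj}.) That argument passes through six optimization problems. It exchanges a maximum and a minimum twice, groups the relays by convexity, and equalizes the constraints by perturbation. It then solves a recurrence under four sets of boundary conditions, and optimizes the number of groups in each case. None of these steps is needed here.

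We do keep the opening of~\cite{JMC}: the relays are normalized and sorted, and only $n+1$ nested cuts are retained, each bounded through the modes of the two relays next to it. The worst networks in Section~\ref{sec:tight} are also taken from~\cite{JMC}. Lemma~\ref{lem:W} is a form of the discrete Wirtinger inequality, and its Fourier proof is classical~\cite{Sch,FTT}. We prove all of these ingredients below. Our contribution is the choice of weights in~\eqref{eq:mu} and the identity~\eqref{eq:key}, which together reduce the theorem to that inequality.

\subsection{Paper Organization}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:bound} proves the bound, and Section~\ref{sec:tight} proves that it is tight. The Appendix contains a complement on odd $n$, which the proof of the theorem does not use.

\section{Network Model}
\label{sec:model}
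\noindent\emph{Notation.} We write $[a:b]$ for the set of integers $i$ with $a\leq i\leq b$. Complements are taken in $[1:n]$, and a maximum over the empty set is $0$.

In a Gaussian half-duplex diamond network $\cN$, a source reaches a destination only through relays $R_1,\dots,R_n$, which do not hear each other. Relay $R_i$ has a fixed complex gain $h_{si}$ from the source and a fixed complex gain $h_{id}$ to the destination. With unit transmit powers and unit noise variances, its two links have capacities
\begin{equation*}
\ell_i=\log(1+|h_{si}|^2),\qquad r_i=\log(1+|h_{id}|^2),
\end{equation*}
which can be any non-negative real numbers.

A \emph{state} is the set $\cS\subseteq[1:n]$ of transmitting relays; the other relays listen. A \emph{schedule} $\bm{\lambda}=(\lambda_{\cS})$ is a probability distribution on the states. A \emph{cut} is the set $\Omega\subseteq[1:n]$ of relays placed on the side of the source.

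\begin{defin}
The approximate capacity of $\cN$ is
\begin{equation}
\label{eq:cap}
\sfC_n(\cN)=\max_{\bm{\lambda}}\min_{\Omega}\sum_{\cS}\lambda_{\cS}V(\cS,\Omega),
\qquad
V(\cS,\Omega)=\max_{i\in\cS^c\cap\Omega^c}\ell_i+\max_{i\in\cS\cap\Omega}r_i .
\end{equation}
\end{defin}

We call $\sum_{\cS}\lambda_{\cS}V(\cS,\Omega)$ the \emph{value} of the cut $\Omega$ under $\bm{\lambda}$. The gap between $\sfC_n(\cN)$ and the Shannon capacity is bounded by a function of $n$ alone~\cite{ADT,OD,CTKS}. This fact motivates the definition, but our proofs use only~\eqref{eq:cap}.

\section{Problem Statement and Main Result}
\label{sec:main}
Let $\cN_i$ be the network that contains only $R_i$. If $R_i$ listens for a fraction $\alpha$ of the time, its two cuts have values $\alpha\ell_i$ and $(1-\alpha)r_i$. Balancing them gives
\begin{equation*}
\sfC_1(\cN_i)=\frac{\ell_ir_i}{\ell_i+r_i},
\end{equation*}
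read as $0$ when $\ell_i=r_i=0$. The best relay achieves $\sfC_1(\cN)=\max_i\sfC_1(\cN_i)$. Throughout, we let $\theta=2\pi/(n+2)$.

\begin{theorem}[Jain, Mohajer and Cardone~\cite{JMC}]
\label{thm}
Every Gaussian half-duplex diamond network $\cN$ with $n$ relays and $\sfC_n(\cN)>0$ satisfies
\begin{equation}
\label{eq:ratio}
\frac{\sfC_1(\cN)}{\sfC_n(\cN)}\geq\frac{1}{2+2\cos\theta}.
\end{equation}
The bound is tight for every $n$. If $n$ is even or $n=1$, some network meets it with equality. If $n\geq3$ is odd, equality is met by a network in which one link has capacity $L\to\infty$.
\end{theorem}

\begin{rem}
The networks given for odd $n$ in~\cite{JMC} also have a link with $L\to\infty$, so Theorem~\ref{thm} asserts equality in the same sense as~\cite{JMC}. Nothing stronger holds: Proposition~\ref{prop:odd} in the Appendix shows that, for odd $n\geq3$, the inequality~\eqref{eq:ratio} is strict whenever all links are finite.
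\end{rem}

\begin{rem}
The exchanges of maximum and minimum in~\cite{JMC} rest on~\cite[Lemma~2]{JMC}, which equates $\max_x\min_if_i(x)$ with $\min_{\bm{\mu}}\max_x\sum_i\mu_if_i(x)$, where $\bm{\mu}$ is a probability vector. For arbitrary functions this equality can fail: with $x\in\{0,1\}$, $f_1(x)=x$ and $f_2(x)=1-x$, the two sides are $0$ and $1/2$. Our weights depend on the network, so no such exchange arises.
\end{rem}

\section{Proof of the Bound in Theorem~\ref{thm}}
\label{sec:bound}
We state two elementary lemmas in Section~\ref{sec:prelim}, and combine them with the cut weights in Section~\ref{sec:frac}.

\subsection{Preliminary Properties}
\label{sec:prelim}
\begin{lemma}
\label{lem:norm}
To prove~\eqref{eq:ratio}, it suffices to show that $\sfC_n(\cN)\leq2+2\cos\theta$ for networks with positive links such that
\begin{equation}
\label{eq:norm}
\frac{1}{\ell_i}+\frac{1}{r_i}=1\quad\forall i\in[1:n],
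\qquad \ell_1\leq\dots\leq\ell_n,\qquad r_1\geq\dots\geq r_n.
\end{equation}
\end{lemma}
\begin{proof}
If $\sfC_1(\cN)=0$, then the cut $\{i:r_i=0\}$ has value $0$, and so $\sfC_n(\cN)=0$. Otherwise, scale all links so that $\sfC_1(\cN)=1$, which preserves the ratio. For each $i$, increase $\ell_i$ and $r_i$ by a common amount until $\sfC_1(\cN_i)=1$. This keeps $\sfC_1(\cN)=1$ and does not decrease $\sfC_n(\cN)$. Finally, sort the relays by $\ell_i$.
\end{proof}

\begin{lemma}
\label{lem:W}
Every real sequence $(x_i)$ of period $n+2$ satisfies
\begin{equation}
\label{eq:W}
\sum_{i=0}^{n+1}\left(x_i^2-x_{i-1}x_{i+1}\right)\leq(2+2\cos\theta)\sum_{i=0}^{n+1}\left(x_i^2-x_ix_{i+1}\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat x_0,\dots,\hat x_{n+1}$ be the unitary discrete Fourier transform of one period. By Parseval's identity, $\sum_ix_ix_{i+m}=\sum_k|\hat x_k|^2\cos(mk\theta)$ for every integer $m$. Since $1-\cos2y=(2+2\cos y)(1-\cos y)$, the right side of~\eqref{eq:W} minus the left side equals
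\begin{equation}
\label{eq:gap}
2\sum_{k=0}^{n+1}|\hat x_k|^2\,(1-\cos k\theta)(\cos\theta-\cos k\theta).
\end{equation}
The term $k=0$ vanishes, and $\cos k\theta\leq\cos\theta$ for $k\in[1:n+1]$.
\end{proof}

\subsection{Proof of the Fraction Guarantee in~\eqref{eq:ratio}}
\label{sec:frac}
Assume~\eqref{eq:norm}, and let $\ell_0=r_{n+1}=0$. We use only the cuts $\Omega_t=[t+1:n]$, $t\in[0:n]$.

\noindent\textbf{Weighting the Cuts.}
Let $b_0=1$ and $x_0=x_{n+1}=0$, and for $i\in[1:n]$ define
\begin{equation*}
b_i=\frac{r_i}{\ell_i}\,b_{i-1},\qquad x_i=b_{i-1}+b_i .
\end{equation*}
Since $\ell_i+r_i=\ell_ir_i$, we have $x_i=b_{i-1}r_i=b_i\ell_i$. Together with the boundary values, this gives
\begin{equation}
\label{eq:xb}
x_t=b_t\ell_t,\qquad x_{t+1}=b_tr_{t+1},\qquad t\in[0:n].
\end{equation}
We assign to the cut $\Omega_t$ the weight
\begin{equation}
\label{eq:mu}
\mu_t=b_t(x_t+x_{t+1})-x_tx_{t+1}=b_t^2\left(\ell_t+r_{t+1}-\ell_tr_{t+1}\right).
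\end{equation}
Clearly $\mu_0,\mu_n>0$. For $t\in[1:n-1]$, \eqref{eq:norm} gives $\mu_t=b_t^2\ell_tr_{t+1}(1/r_{t+1}-1/r_t)\geq0$. Moreover, since $b_{i-1}+b_i=x_i$, the total weight is
\begin{equation}
\label{eq:total}
\sum_{t=0}^n\mu_t=\sum_{i=1}^n\left(x_i^2-x_ix_{i+1}\right).
\end{equation}

\noindent\textbf{Listening and Transmitting Give the Same Bound.}
We claim that, for every $i\in[1:n]$,
\begin{equation}
\label{eq:key}
\mu_i\ell_i+\mu_{i-1}r_{i+1}\;=\;x_i^2-x_{i-1}x_{i+1}\;=\;\mu_i\ell_{i-1}+\mu_{i-1}r_i .
\end{equation}
Indeed, using $x_i=b_{i-1}+b_i$ in~\eqref{eq:mu}, we get
\begin{equation*}
\mu_i=b_ix_i-b_{i-1}x_{i+1},\qquad \mu_{i-1}=b_{i-1}x_i-b_ix_{i-1}.
\end{equation*}
Hence, by~\eqref{eq:xb},
\begin{align*}
b_i\left(\mu_i\ell_i+\mu_{i-1}r_{i+1}\right)&=\mu_ix_i+\mu_{i-1}x_{i+1}=b_i\left(x_i^2-x_{i-1}x_{i+1}\right),\\
b_{i-1}\left(\mu_i\ell_{i-1}+\mu_{i-1}r_i\right)&=\mu_ix_{i-1}+\mu_{i-1}x_i=b_{i-1}\left(x_i^2-x_{i-1}x_{i+1}\right),
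\end{align*}
which proves~\eqref{eq:key}.

\noindent\textbf{Adding Up the Cuts.}
Fix a state $\cS$, and let
\begin{equation*}
A_i=\max_{j\leq i,\ j\notin\cS}\ell_j,\qquad B_i=\max_{j\geq i,\ j\in\cS}r_j,
\end{equation*}
so that $V(\cS,\Omega_t)=A_t+B_{t+1}$ and $A_0=B_{n+1}=0$. The ordering in~\eqref{eq:norm} implies that
\begin{equation}
\label{eq:modes}
\begin{aligned}
&A_i=\ell_i,&&B_i\leq r_{i+1}&&\text{if $R_i$ listens},\\
&A_i\leq\ell_{i-1},&&B_i=r_i&&\text{if $R_i$ transmits}.
\end{aligned}
\end{equation}
In both cases, \eqref{eq:key} gives $\mu_iA_i+\mu_{i-1}B_i\leq x_i^2-x_{i-1}x_{i+1}$. Thus, in every state,
\begin{equation}
\label{eq:state}
\sum_{t=0}^n\mu_tV(\cS,\Omega_t)=\sum_{i=1}^n\left(\mu_iA_i+\mu_{i-1}B_i\right)\leq\sum_{i=1}^n\left(x_i^2-x_{i-1}x_{i+1}\right).
\end{equation}
Under an optimal schedule, every cut has value at least $\sfC_n(\cN)$. Averaging~\eqref{eq:state} over such a schedule, we obtain
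\begin{equation}
\label{eq:final}
\sfC_n(\cN)\sum_{t=0}^n\mu_t\;\leq\;\sum_{i=1}^n\left(x_i^2-x_{i-1}x_{i+1}\right)\;\stackrel{\rm(a)}{\leq}\;(2+2\cos\theta)\sum_{t=0}^n\mu_t .
\end{equation}
Here $\rm(a)$ follows from~\eqref{eq:total} and Lemma~\ref{lem:W}, applied to the periodic extension of $x_0,\dots,x_{n+1}$. The terms $i=0$ and $i=n+1$ vanish on both sides of~\eqref{eq:W}, because $x_0=x_{n+1}=0$. Dividing by $\sum_t\mu_t>0$ proves~\eqref{eq:ratio}.\hfill$\square$

\noindent\textbf{Example.}
Let $n=3$, with $(\ell_1,\ell_2,\ell_3)=(\frac32,2,3)$ and $(r_1,r_2,r_3)=(3,2,\frac32)$. Then $(b_0,\dots,b_3)=(1,2,2,1)$, $(x_1,x_2,x_3)=(3,4,3)$ and $(\mu_0,\dots,\mu_3)=(3,2,2,3)$. In any state, the three relays contribute at most $9$, $7$ and $9$ to~\eqref{eq:state}. Hence $\sfC_3(\cN)\leq25/10$, while $2+2\cos\theta\approx2.618$.

\section{The Worst Networks: Proof of the Tightness of Theorem~\ref{thm}}
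\label{sec:tight}
For $n=1$, both sides of~\eqref{eq:ratio} equal $1$. For $n\geq2$, we use the networks of~\cite[Cases A.1 and B.2]{JMC}, and we treat the two parities together. Let $k=\lfloor n/2\rfloor$, $s_j=\sin(j\theta/2)$ and $c=2\cos(\theta/2)$. Then $c^2=2+2\cos\theta$ and
\begin{equation}
\label{eq:sine}
s_{j-1}+s_{j+1}=c\,s_j,\qquad s_{n+2-j}=s_j,\qquad s_j>0\ \text{ for } j\in[1:n+1].
\end{equation}
Define
\begin{equation*}
p_j=\frac{c\,s_{2j}}{s_{2j+1}},\quad j\in[0:k],\qquad\qquad q_j=\frac{c\,s_{2j}}{s_{2j-1}},\quad j\in[1:k+1].
\end{equation*}
By~\eqref{eq:sine},
\begin{equation*}
\frac{1}{p_j}+\frac{1}{q_j}=1,\quad j\in[1:k],\qquad\qquad p_j+q_{j+1}=c^2,\quad j\in[0:k].
\end{equation*}
Also $p_0=0$, while $q_{k+1}=0$ for even $n$ and $q_{k+1}=1$ for odd $n$.

For $j\in[1:k]$, give both $R_{2j-1}$ and $R_{2j}$ the links $(\ell,r)=(p_j,q_j)$. If $n$ is odd, give $R_n$ the links $(L,1)$, where $L>c^2$. In both cases $\sfC_1(\cN)=1$. Let $\cE=\varnothing$ for even $n$ and $\cE=\{n\}$ for odd $n$, and consider the two states
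\begin{equation*}
\cS_o=\{1,3,\dots,2k-1\}\cup\cE,\qquad\cS_e=\{2,4,\dots,2k\}\cup\cE .
\end{equation*}
We claim that
\begin{equation}
\label{eq:two}
V(\cS_o,\Omega)+V(\cS_e,\Omega)\geq2c^2\qquad\text{for every cut }\Omega\supseteq\cE.
\end{equation}
Let $j\in[1:k]$ be the largest index with $2j\notin\Omega$, or $j=0$ if there is none. The first maximum in $V(\cS_o,\Omega)$ is at least $p_j$. The second maximum in $V(\cS_e,\Omega)$ is at least $q_{j+1}$: for $j<k$ this is due to $R_{2j+2}$, and for $j=k$ it is either trivial ($n$ even) or due to $R_n$ ($n$ odd). These two maxima therefore add up to at least $c^2$. The same argument, with $2j-1$ in place of $2j$, applies to the other two maxima, and~\eqref{eq:two} follows.

\noindent\textbf{Case A: $n$ is even.}
Use each of $\cS_o$ and $\cS_e$ for half of the time. By~\eqref{eq:two}, $\sfC_n(\cN)\geq c^2$, so~\eqref{eq:ratio} holds with equality.

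\noindent\textbf{Case B: $n$ is odd.}
Let all relays listen for a fraction $\epsilon=c^2/L$ of the time, and split the rest equally between $\cS_o$ and $\cS_e$. A cut with $n\notin\Omega$ has value at least $\epsilon L=c^2$. By~\eqref{eq:two}, a cut with $n\in\Omega$ has value at least $(1-\epsilon)c^2$. Together with~\eqref{eq:ratio}, this gives $(1-c^2/L)\,c^2\leq\sfC_n(\cN)\leq c^2$, so equality is reached as $L\to\infty$.

The proof of Theorem~\ref{thm} is complete.\hfill$\square$

\appendices
\section{The Infinite Link Is Necessary for Odd $n$}
\begin{prop}
\label{prop:odd}
If $n\geq3$ is odd, then~\eqref{eq:ratio} is strict for every network with finite links and $\sfC_n(\cN)>0$.
\end{prop}
\begin{proof}
We use $s_j$ and $c$ from Section~\ref{sec:tight}, and note that $c^2>2$. Suppose that some network meets~\eqref{eq:ratio} with equality. The steps in Lemma~\ref{lem:norm} do not increase the ratio, so we may assume~\eqref{eq:norm} and $\sfC_n(\cN)=c^2$. Then both inequalities in~\eqref{eq:final} are equalities.

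\noindent\textbf{All Weights Are Positive.}
By~\eqref{eq:gap}, $\hat x_k=0$ for $k\in[2:n]$, so $x_i$ is a linear combination of $1$, $\cos i\theta$ and $\sin i\theta$. The conditions $x_0=x_{n+1}=0$ leave only the multiples of
\begin{equation*}
s_is_{i+1}=\tfrac12\left(\cos\tfrac{\theta}{2}-\cos\left(i\theta+\tfrac{\theta}{2}\right)\right).
\end{equation*}
After multiplying all $b_i$ and $x_i$ by one positive constant, we may assume that $x_i=s_is_{i+1}$. Then~\eqref{eq:mu} and~\eqref{eq:sine} give $\mu_t=s_{t+1}^2w_t$, where $w_t=c\,b_t-s_ts_{t+2}$. For $i\in[1:n]$,
\begin{equation*}
w_{i-1}+w_i=c\,s_is_{i+1}-s_{i-1}s_{i+1}-s_is_{i+2}=s_{i+1}^2-s_is_{i+2}=s_1^2 ,
\end{equation*}
so $w_t$ depends only on the parity of $t$. Since $w_0,w_n>0$ and $n$ is odd, all $\mu_t$ are positive. By the formula for $\mu_t$ after~\eqref{eq:mu}, the orderings in~\eqref{eq:norm} are strict.

\noindent\textbf{The Relays Alternate.}
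Fix an optimal schedule. As all weights are positive, every $\Omega_t$ has value exactly $c^2$, and~\eqref{eq:modes} holds with equality in every state that is used. By the strict orderings, two consecutive relays never both listen and never both transmit. Since $n$ is odd, $R_1$ and $R_n$ are always in the same mode. If they listen for a fraction $\alpha$ of the time, then the cuts $\Omega_0$ and $\Omega_n$ give
\begin{equation}
\label{eq:ends}
(1-\alpha)r_1+\alpha r_2=c^2,\qquad\alpha\ell_n+(1-\alpha)\ell_{n-1}=c^2 .
\end{equation}

\noindent\textbf{The Two End Cuts Conflict.}
By~\eqref{eq:xb}, $r_2/\ell_1=x_2/x_1=s_3/s_1=c^2-1$, so $r_2=(c^2-1)r_1/(r_1-1)$. Thus $r_1>r_2$ implies $r_1>c^2>2$, and
\begin{equation*}
r_1+r_2-2c^2=\frac{(r_1-2)(r_1-c^2)}{r_1-1}>0 .
\end{equation*}
The first equation in~\eqref{eq:ends} then forces $\alpha>1/2$. Likewise, $\ell_{n-1}/r_n=x_{n-1}/x_n=c^2-1$. The same computation, with $(\ell_n,\ell_{n-1})$ in place of $(r_1,r_2)$, shows that the second equation forces $1-\alpha>1/2$. This is a contradiction.
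\end{proof}

\begin{thebibliography}{10}
\bibitem{NOF}
C.~Nazaroglu, A.~\"Ozg\"ur, and C.~Fragouli, ``Wireless network simplification: The Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014, arXiv:1103.2046.

\bibitem{JMC}
S.~Jain, S.~Mohajer, and M.~Cardone, ``Best relay selection in Gaussian half-duplex diamond networks,'' arXiv:2001.02851, 2020.

\bibitem{JMCj}
S.~Jain, S.~Mohajer, and M.~Cardone, ``Gaussian half-duplex diamond networks: Ratio of capacity the best relay can achieve,'' \emph{IEEE Trans. Wireless Commun.}, 2021, doi:10.1109/TWC.2021.3066527.

\bibitem{ADT}
A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{OD}
A.~\"Ozg\"ur and S.~N. Diggavi, ``Approximately achieving Gaussian relay network capacity with lattice-based QMF codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

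\bibitem{CTKS}
M.~Cardone, D.~Tuninetti, R.~Knopp, and U.~Salim, ``Gaussian half-duplex relay networks: Improved constant gap and connections with the assignment problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014, arXiv:1304.5790.

\bibitem{CFT}
M.~Cardone, C.~Fragouli, and D.~Tuninetti, ``On network simplification for Gaussian half-duplex diamond networks,'' arXiv:1601.05161, 2016.

\bibitem{CEFT}
M.~Cardone, Y.~H. Ezzeldin, C.~Fragouli, and D.~Tuninetti, ``Network simplification in half-duplex: Building on submodularity,'' arXiv:1607.01441, 2016.

\bibitem{Sch}
I.~J. Schoenberg, ``The finite Fourier series and elementary geometry,'' \emph{Amer. Math. Monthly}, vol.~57, pp.~390--404, 1950.

\bibitem{FTT}
K.~Fan, O.~Taussky, and J.~Todd, ``Discrete analogs of inequalities of Wirtinger,'' \emph{Monatsh. Math.}, vol.~59, pp.~73--90, 1955.
\end{thebibliography}

\end{document}
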